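\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\RequirePackage[mathscr]{eucal}

\DeclareMathOperator{\expect}{{\mathbb E}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DX}{\mathscr{D}_X}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Vortex filaments of every Hurst index]{Random vortex filaments of every Hurst index and the collapse of an It\^o vortex ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
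We consider a closed vortex line in $\R^3$ moving in its own regularized Biot--Savart field. Bessaih, Gubinelli and Russo solved this problem locally in time for rough loops of H\"older index greater than $1/3$, and their solution is known to be global when the rough path is geometric. We construct a global evolution for fractional Brownian loops of every Hurst index $H$. For $H\le 1/4$, where there is no canonical rough path, the approximating filaments converge in law after a renormalization of the circulation. This renormalization is necessary, and the limit involves a new Brownian motion. We also prove that for non-geometric rough paths the local solution need not be global: in the Rosenhead model, every small circle whose area process carries the It\^o correction collapses to a point in finite time.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this work is to determine how rough a random vortex filament can be, and how long a rough filament can live. A thin vortex in an ideal fluid is modelled by a closed curve $Y(t):[0,1]\to\R^3$ carried by the velocity which it induces:
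\begin{equation}\label{eq:main}
\partial_tY(t)_\xi=V^{Y(t)}(Y(t)_\xi),\quad Y(0)=X,\qquad
V^Y(x)=\Gamma\int_0^1A(x-Y_\eta)\,dY_\eta .
\end{equation}
Here $\Gamma>0$ is the circulation and the matrix field $A$ is a smoothed Biot--Savart kernel. The standard choice is Rosenhead's~\cite{Ros}:
\begin{equation}\label{eq:rosenhead}
A(x)v=\nabla\phi(x)\wedge v,\qquad \phi(x)=\frac1{4\pi}(|x|^2+\mu^2)^{-1/2},\qquad \mu>0 .
\end{equation}

For a random curve the line integral in~\eqref{eq:main} needs an interpretation. Bessaih, Gubinelli and Russo~\cite[Theorem 3]{BGR} proved local existence and uniqueness when $X$ is any $\gamma$-H\"older rough path with $\gamma>1/3$. This covers the Brownian loop, with either the It\^o or the Stratonovich area, and fractional Brownian loops with $H>1/3$. For positive definite $\phi$, Berselli and Gubinelli~\cite{BG} used conservation of energy to obtain global solutions starting from $H^1$ curves. Brze\'zniak, Gubinelli and Neklyudov~\cite{BGN} extended this to \emph{geometric} rough paths with $\gamma>1/3$. Two restrictions remain, the lower bound on the regularity and the geometric hypothesis. We address both.

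It is suggested in~\cite{BGR} that rough paths of higher degree should allow less regular data. For fractional Brownian loops this route stops at $H=1/4$, where the areas of the approximating polygons cease to converge~\cite{CQ}. Theorem~\ref{th:fbl} covers the whole range. Approximate the loop at scale $1/n$, by polygons or by mollification, and give it the circulation
\begin{equation}\label{eq:Gamma}
\Gamma_n=\begin{cases}1,&H>1/4,\\ (\log n)^{-1/2},&H=1/4,\\ n^{2H-1/2},&H<1/4.\end{cases}
\end{equation}
Then the solutions converge for all times. For $H\le1/4$ the convergence is in law and no other order of magnitude of $\Gamma_n$ gives a nontrivial limit. Up to the unit of time, the limit is the same for all these approximations. It starts from the given loop and moves like a chain of infinitesimal vortex rings whose impulses are an independent white noise.

Theorem~\ref{th:ring} shows that the second restriction cannot be removed, even for the kernel~\eqref{eq:rosenhead}. Give a small round circle the correction which distinguishes the It\^o area of Brownian motion from the Stratonovich one. Then the solution of~\cite{BGR} has a finite life span $T_*$. Its radius vanishes like $(T_*-t)^{1/3}$ and the velocity field becomes infinite. For another kernel admitted in~\cite{BGR}, almost every It\^o Brownian loop blows up (Proposition~\ref{prop:ito}). We do not know whether the It\^o Brownian loop blows up for the kernel~\eqref{eq:rosenhead}.

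Several ingredients come from earlier work. Filaments were treated as currents transported by a flow by Bessaih, Coghi and Flandoli~\cite{BCF}, and our energy estimate is that of~\cite{BG}; see also~\cite{MM}. Stochastic currents were studied by Fourier analysis in~\cite{FGGT}, and the current of fractional Brownian motion with $H>1/4$ is studied in~\cite{FGR}. For $H\le1/4$, the appearance of an independent Brownian motion in second order functionals such as the rescaled L\'evy area is known from~\cite{Unt,Nou,DNN}. The closest result to Theorem~\ref{th:fbl} is Hairer's diffusion limit~\cite{Hai} for differential equations driven by such noise. There the amplitude of the driving path tends to zero, whereas here the curve keeps its size and we need the limit of all its line integrals together. Explosion caused by a non-geometric area was observed in~\cite{GL} for rough differential equations with unbounded coefficients.

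Sec.~\ref{sec:model} fixes the model, and Sec.~\ref{sec:currents} solves it for an initial vorticity which is a distribution. Fractional Brownian loops are treated in Sec.~\ref{sec:fbl}. The blow-up results are in Sec.~\ref{sec:blowup}, which does not use Secs.~\ref{sec:currents} and~\ref{sec:fbl}. Three computational lemmas are proved in the Appendix.

\section{The Model}\label{sec:model}

\subsection{The evolution equation}
Let $\CC$ be the space of continuous closed curves $[0,1]\to\R^3$, and $\CC^\gamma$ the space of $\gamma$-H\"older ones. We use two hypotheses on the kernel.
\begin{itemize}
\item[A1)] $A$ is of class $C^8$ and its derivatives of orders $1,\dots,8$ are bounded.
\item[A2)] $A(x)v=\nabla\phi(x)\wedge v$ and $\phi(x)=\int e^{ik\cdot x}m(k)\,dk$, where $m\ge0$ is even and $0<\int(1+|k|)^{10}m(k)\,dk<\infty$.
\end{itemize}
The second implies the first. These hypotheses ask for more derivatives than~\cite{BGR,BGN}, but the same number serves for every $H$. The kernel~\eqref{eq:rosenhead} satisfies A2), since
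\[
(|x|^2+\mu^2)^{-1/2}=\int_0^\infty(\pi s)^{-1/2}e^{-s\mu^2}e^{-s|x|^2}\,ds .
\]

\subsection{Rough loops}
Let $1/3<\gamma\le1/2$. A $\gamma$-rough loop is a curve $X\in\CC^\gamma$ with an area process $\mathbb X^2_{\xi\eta}=O(|\eta-\xi|^{2\gamma})$, which satisfies Chen's relation and plays the role of $\int_\xi^\eta(X_\rho-X_\xi)\otimes dX_\rho$. The space $\DX$ of controlled loops~\cite{Gub} consists of the pairs $(Y,Y')$ such that $Y\in\CC^\gamma$, $Y'$ is $\gamma$-H\"older and
\[
Y_\eta-Y_\xi=Y'_\xi(X_\eta-X_\xi)+O(|\eta-\xi|^{2\gamma}).
\]
The integral $\int\theta(Y)\cdot dY$ is the limit of the sums, over the intervals $[\xi,\eta]$ of a partition, of
\begin{equation}\label{eq:roughint}
\theta(Y_\xi)\cdot(Y_\eta-Y_\xi)+\sum_{j,k}\partial_j\theta_k(Y_\xi)\big(Y'_\xi\,\mathbb X^2_{\xi\eta}\,(Y'_\xi)^{T}\big)_{jk}.
\end{equation}
If the derivatives of $A$ of orders $1,\dots,5$ are bounded, then by~\cite[Theorem 3]{BGR} eq.~\eqref{eq:main} has a unique local solution in $C([0,T],\DX)$. Its second component satisfies
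\begin{equation}\label{eq:Yprime}
\partial_tY'(t)_\xi=\nabla V^{Y(t)}(Y(t)_\xi)\,Y'(t)_\xi,\qquad Y'(0)=\id .
\end{equation}
The construction can be restarted from any element of $\DX$ (see~\cite[Theorem 3.1]{BGN}), so there is a unique maximal solution. We say that the rough loop has \emph{bracket} $\eps\in\R$ if
\[
\mathbb X^2_{\xi\eta}+(\mathbb X^2_{\xi\eta})^T=(X_\eta-X_\xi)^{\otimes2}-\eps(\eta-\xi)\id .
\]
Geometric rough loops have bracket $0$. The Brownian loop with its It\^o area has bracket $1$.

\subsection{The functional space framework}
Write $\HH^s$ for the $L^2$ Sobolev spaces on $\R^3$. By a \emph{current} we mean a compactly supported, divergence free, vector valued distribution $\omega\in\HH^{-3}$. A Lipschitz loop $Z$ defines the current $\omega_Z(\theta)=\int\theta(Z)\cdot dZ$.

Let $\BB$ be a closed ball whose interior contains the support of $\omega$. A cut-off gives
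\begin{equation}\label{eq:order}
|\omega(\theta)|\le C\|\omega\|_{\HH^{-3}}\|\theta\|_{C^3(\BB)},
\end{equation}
uniformly for supports in a fixed compact subset of the interior. For $\Phi\in C^4(\BB;\R^3)$ set $\Phi^*\theta=(\nabla\Phi)^T\theta(\Phi)$. Denoting by $A_i$ the rows of $A$, we consider the problem
\begin{equation}\label{eq:flow}
\partial_t\Phi_t=V^{\Phi_t,\omega}\circ\Phi_t,\quad\Phi_0(x)=x,\qquad
V^{\Phi,\omega}_i(x)=\omega\big(\Phi^*[A_i(x-\cdot)]\big).
\end{equation}
If $\omega=\Gamma\omega_Z$, the chain rule shows that $\Phi_t(Z)$ is the classical solution of~\eqref{eq:main} starting from $Z$, which is unique by~\cite[Theorem 1]{BGR}.

\section{Evolution of currents}\label{sec:currents}

\subsection{Local existence and dependence on the initial condition}

\begin{proposition}\label{prop:local}
Assume A1). For every current $\omega$, problem~\eqref{eq:flow} has a unique maximal solution $\Phi\in C^1([0,T_*),C^4(\BB))$. If $T_*<\infty$, then $\|\Phi_t\|_{C^4}$ is unbounded. Suppose that $\omega_n\to\omega$ in $\HH^{-3}$, with supports in a fixed compact subset of the interior of $\BB$, and let $T<T_*$. Then the corresponding solutions exist on $[0,T]$ for large $n$ and converge to $\Phi$ in $C([0,T],C^4(\BB))$.
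\end{proposition}

\begin{proof}
Let $\Phi,\Psi$ range in a bounded subset of $C^4(\BB)$ and $x$ in a bounded subset of $\R^3$. By the chain rule,
\begin{align*}
\|\Phi^*[\nabla^jA_i(x-\cdot)]\|_{C^3}&\le C&&(j\le5),\\
\|(\Phi^*-\Psi^*)[\nabla^jA_i(x-\cdot)]\|_{C^3}&\le C\|\Phi-\Psi\|_{C^4}&&(j\le4).
\end{align*}
By~\eqref{eq:order}, on bounded sets the map $(\Phi,\omega)\mapsto V^{\Phi,\omega}$ is bounded into $C^5_{\rm loc}$ and Lipschitz into $C^4_{\rm loc}$. Hence $(\Phi,\omega)\mapsto V^{\Phi,\omega}\circ\Phi\in C^4(\BB)$ is Lipschitz on bounded sets. The claims follow from the Cauchy--Lipschitz theorem with a parameter.
\end{proof}

The derivatives of $V^{\Phi_t,\omega}$ of orders $1,\dots,5$ are bounded on $\R^3$, so the flow of this field extends $\Phi_t$ to the whole space. The solution therefore does not depend on the choice of $\BB$.

\subsection{Global existence}

\begin{proposition}\label{prop:global}
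Under A2), $T_*=\infty$ for every current.
\end{proposition}

\begin{proof}
Put $V_t=V^{\Phi_t,\omega}$ and $\omega_t(\theta)=\omega(\Phi_t^*\theta)$. For smooth $\theta$ we have, in $C^3(\BB)$,
\[
\partial_t\Phi_t^*\theta=\Phi_t^*(\curl\theta\wedge V_t)+\nabla\big[(\theta\cdot V_t)\circ\Phi_t\big].
\]
Since $\omega$ vanishes on gradients, $(\partial_t\omega_t)(\theta)=\omega_t(\curl\theta\wedge V_t)$. Let $\widehat\omega_t(k)=\int e^{-ik\cdot x}\omega_t(dx)$. Locally uniformly in $t$,
\[
|\widehat\omega_t(k)|\le C(1+|k|)^3,\qquad|\partial_t\widehat\omega_t(k)|\le C(1+|k|)^4 .
\]
Thus the integral $\psi_t(x)=\int e^{ik\cdot x}\widehat\omega_t(k)m(k)\,dk$ converges in $C^7$, and $V_t=\curl\psi_t$. Differentiating under the integral sign,
\[
\frac d{dt}\int|\widehat\omega_t|^2m\,dk=2(\partial_t\omega_t)(\psi_t)=2\omega_t(V_t\wedge V_t)=0 .
\]
By the Cauchy--Schwarz inequality, for $0\le j\le4$,
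\[
\|\nabla^jV_t\|_\infty^2\le C\int|k|^{2j+2}m\,dk\int|\widehat\omega_0|^2m\,dk .
\]
Gronwall's lemma, applied successively to $\Phi_t,\nabla\Phi_t,\dots,\nabla^4\Phi_t$, now bounds $\|\Phi_t\|_{C^4}$ on bounded time intervals.
\end{proof}

\section{Evolution of fractional Brownian loops}\label{sec:fbl}

\subsection{Setting and notations}
Larger indices being covered by~\cite{BGR,BGN}, we take $0<H<1/2$. Let $B$ be a real fractional Brownian motion with $B_0=0$ and $\expect|B_\xi-B_\eta|^2=|\xi-\eta|^{2H}$. The process
\[
U_\xi=B_\xi-h(\xi)B_1,\qquad h(\xi)=\tfrac12\big(1+\xi^{2H}-(1-\xi)^{2H}\big),\qquad \xi\in[0,1],
\]
is independent of $B_1$. The fractional Brownian loop $X$ of~\cite{BGR} has three independent copies of $U$ as its components. Its law is invariant under orthogonal maps.

We fix one of the following approximation schemes for functions on $\R$.
\begin{itemize}
\item $P_n$ is linear interpolation on the grid $\mathbb Z/n$, and $Q_n$ replaces a function by its average on each cell of the grid.
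\item $P_n=Q_n$ is convolution with $n\varrho(n\,\cdot)$, where $\varrho$ is a smooth even probability density supported in $[-1,1]$.
\end{itemize}
In both cases $\int G\,d(P_nu)=\int Q_nG\,du$ for continuous $u$ and compactly supported, piecewise Lipschitz $G$. Integrals against $du$ are defined by integration by parts.

Extend $X$ periodically and put $X^n=P_nX$ for $n\ge2$. Almost surely $X^n\to X$ in $\CC^\gamma$ for every $\gamma<H$. All our curves lie in the closure of the Lipschitz loops in $\CC^\gamma$, which is separable. Let $Y^n$ be the classical solution of~\eqref{eq:main} with initial curve $X^n$ and circulation $\Gamma_n$ given by~\eqref{eq:Gamma}, and let $\omega_n=\Gamma_n\omega_{X^n}$.

Finally, let $W$ be a standard Brownian motion in $\R^3$ independent of $X$. For $\sigma>0$ define
\begin{equation}\label{eq:limit}
\omega_\infty=\sigma\curl\int_0^1\delta_{X_\xi}\,dW_\xi,\quad\text{that is,}\quad
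\omega_\infty(\theta)=\sigma\int_0^1\curl\theta(X_\xi)\cdot dW_\xi .
\end{equation}
The first stochastic integral takes values in $\HH^{-2}$, so $\omega_\infty$ is almost surely a current, supported on the range of $X$.

\begin{theorem}\label{th:fbl}
Assume A2) and let $0<\gamma<H<1/2$.
\begin{enumerate}
\item If $H>1/4$, then $Y^n$ converges in probability in $C([0,\infty),\CC^\gamma)$ to $Y(t)=\Phi_t(X)$, where $\Phi$ is the unique global solution of~\eqref{eq:flow} for the current $\omega_X=\lim\omega_{X^n}$. The limit does not depend on the scheme.
\item If $H\le1/4$, then $Y^n$ converges in law in $C([0,\infty),\CC^\gamma)$ to $Y(t)=\Phi_t(X)$, where $\Phi$ is the unique global solution of~\eqref{eq:flow} for the current~\eqref{eq:limit}. The scheme enters only through the constant $\sigma\in(0,\infty)$, hence only through the unit of time. For $H=1/4$ one has $\sigma^2=1/8$.
\item Let $H\le1/4$. The limit $Y$ is almost surely not constant in time, and the convergence does not hold in probability. Suppose $\Gamma_n$ is replaced by $\Gamma_n'$. If $\Gamma_n'/\Gamma_n\to0$, the solutions converge to the motionless curve $X$. If $\Gamma_n'/\Gamma_n\to\infty$, in particular for a fixed circulation, no subsequence of them is tight in $C([0,T],\CC)$ for any $T>0$.
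\end{enumerate}
\end{theorem}

\begin{proof}
Consider the pairs $(Z,\omega)\in\CC^\gamma\times\HH^{-3}$ such that $\omega$ is a current supported in $\{|x|\le\|Z\|_\infty\}$. They form a closed set. By Propositions~\ref{prop:local} and~\ref{prop:global}, the map $(Z,\omega)\mapsto(\Phi_t(Z))_{t\ge0}$ is continuous from this set to $C([0,\infty),\CC^\gamma)$. It sends $(X^n,\omega_n)$ to $Y^n$. Thus (1) and (2) follow from Lemmas~\ref{lem:variance} and~\ref{lem:currents} below. Multiplying a current by a constant is a linear change of time in~\eqref{eq:flow}.

For (3), note that
\[
\partial_tY(t)_0\big|_{t=0}=\sigma\int_0^1K(X_\xi)\,dW_\xi,\qquad K=\nabla^2\phi-\Delta\phi\,\id .
\]
The matrix $K(0)=\int(|k|^2\id-k\otimes k)\,m\,dk$ is positive definite and $X_0=0$. Conditionally on $X$, this velocity is therefore a nondegenerate Gaussian vector. Hence $Y$ moves almost surely, and it is not a function of $Y(0)=X$. A limit in probability of $Y^n$ would be such a function.

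The solution with circulation $\Gamma'_n$ is $t\mapsto Y^n(t\Gamma_n'/\Gamma_n)$. If the ratio tends to $0$, this converges in probability to $X$ by (2). If the ratio tends to $\infty$, tightness of a subsequence would give, by equicontinuity at $t=0$, that $Y^n(t)-Y^n(0)\to0$ in probability along it for every $t$. Then $Y$ would not move, a contradiction.
\end{proof}

\begin{remark}
For $H>1/3$ the limit is the solution of~\cite{BGR}, which is also the limit of the polygonal solutions. If only A1) holds, the same proof gives almost sure convergence on compact subintervals of $[0,T_*)$, after passing to a subsequence in (1) and to a Skorokhod representation in (2).
\end{remark}

\begin{remark}
Under A2) the flow preserves volume, and in case (2) the velocity is
\[
V_t(x)=\sigma\int_0^1K(x-Y(t)_\xi)\,\big(\nabla\Phi_t(X_\xi)\big)^{-T}dW_\xi .
\]
The anticipating integrand is inserted in the almost surely defined functional $\omega_\infty$. This is a continuum version of the system of small vortex loops discussed in~\cite[Sec.~4]{BG}, with initial impulses $\sigma\,dW_\xi$.
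\end{remark}

\subsection{Estimates for line integrals}
Functions on $[0,1]$ used as integrands are extended by zero. For $0<s<1/2$ put
\[
[G]_s^2=\iint_{\R^2}\frac{|G(\xi)-G(\eta)|^2}{|\xi-\eta|^{1+2s}}\,d\xi\,d\eta,\qquad
\EE(G)=\tfrac12H(1-2H)\,[G]_{1/2-H}^2 .
\]
The isometry for Wiener integrals against $B$ and the independence of $U$ and $B_1$ give
\begin{equation}\label{eq:isometry}
\expect\Big|\int_0^1G\,dU\Big|^2\le\expect\Big|\int_0^1G\,dB\Big|^2=\EE(G).
\end{equation}
Let $\wt U$ be an independent copy of $U$, let $U^n,\wt U^n$ be the approximations of these loops, and set $\varpi_n(r)=\min(r^H,n^{1-H}r)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{lemma}\label{lem:basic}
The following hold uniformly in $n$, for piecewise Lipschitz integrands $G$.
\begin{itemize}
\item[(a)] $\|U^n_\xi-U_\xi\|_4\le Cn^{-H}$ and $\|U^n_\xi-U^n_\eta\|_4\le C\varpi_n(|\xi-\eta|)$.
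\item[(b)] $\int_0^1G\,dU^n=\int_0^1\wt Q_nG\,dU$, where the operators $\wt Q_n$ are contractions of $L^2(0,1)$, converge strongly to the identity, and are uniformly bounded for each $[\,\cdot\,]_s$, $0<s<1/2$. In particular $\expect|\int_0^1G\,dU^n|^2\le C\EE(G)$.
\item[(c)] Let $G$ be random and independent of $\wt U$, with $\|G(\xi)\|_2\le M$. Suppose $[0,1]$ is divided into $N$ intervals $I$, and $\|G(\xi)-G(\eta)\|_2\le L_I\varpi_n(|\xi-\eta|)$ for $\xi,\eta\in I$. Then
\[
\Gamma_n^2\,\expect\Big|\int_0^1G\,d\wt U^n\Big|^2\le C\sum_IL_I^2|I|+C\,\Gamma_n^2NM^2 .
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:variance}
Let $H\le1/4$. There is $\sigma\in(0,\infty)$, with $\sigma^2=1/8$ if $H=1/4$, such that
\[
\Gamma_n^2\,\expect\Big|\int_\alpha^\beta U^n\,d\wt U^n\Big|^2\to\sigma^2(\beta-\alpha),\qquad0\le\alpha<\beta\le1 .
\]
\end{lemma}

These lemmas are proved in Secs.~\ref{app:basic} and~\ref{app:variance}. Next we need the central limit theorem for the area (compare~\cite{Unt,Hai}). We prove it for loops and for both schemes.

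\begin{lemma}\label{lem:area}
Let $H\le1/4$ and $\mathcal A^n_\xi=\frac12\Gamma_n\int_0^\xi X^n\wedge dX^n$. The finite dimensional distributions of $(X,\mathcal A^n)$ converge to those of $(X,\sigma W)$.
\end{lemma}

\begin{proof}
Changing the sign of one coordinate of $X$ shows that distinct components of $\mathcal A^n$ are uncorrelated. By integration by parts, each component is a copy of $\Gamma_n\int_0^\xi U^nd\wt U^n$ up to an error $O(\Gamma_n)$ in $L^2(\Omega)$. Lemma~\ref{lem:variance} and polarization show that the covariance of $\mathcal A^n$ converges to that of $\sigma W$.

The variable $\int_0^\xi U^nd\wt U^n$ is a bilinear form in two independent Gaussian families. We claim that its operator norm is bounded in $n$. This norm is the supremum of $|\int_0^\xi f\,dg|$ over
\[
f(\eta)=\expect[U^n_\eta Z],\qquad g(\eta)=\expect[\wt U^n_\eta\wt Z],
\]
where $Z,\wt Z$ have variance one and belong to the first chaos. By Lemma~\ref{lem:basic}, $|f|\le C$, and both $|\int G\,df|$ and $|\int G\,dg|$ are at most $C\EE(G)^{1/2}$. Take $0<r<1$, a bounded function $\psi$ supported in $[0,1-r]$, and $G=\psi*1_{[0,r]}$. By Plancherel's theorem,
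\[
\EE(G)\le C\int|y|^{1-2H}\min(r,|y|^{-1})^2|\widehat\psi(y)|^2dy\le Cr^{1+2H}\|\psi\|_{L^2}^2 .
\]
Since $\int G\,df=\int\psi(\eta)(f(\eta+r)-f(\eta))\,d\eta$, duality gives
\[
\int_0^{1-r}|f(\eta+r)-f(\eta)|^2d\eta\le Cr^{1+2H}.
\]
Therefore $\EE(1_{[0,\xi]}f)\le C+C\int_0^1r^{4H-1}dr\le C$, and so $|\int_0^\xi f\,dg|\le C$. This proves the claim.

Let $\Lambda_n$ be a fixed linear combination of values of the components of $\mathcal A^n$, and $Z$ a linear combination of values of the components of $X$. Diagonalizing the quadratic form, we write
\[
\Lambda_n=\sum_j\mu_j(\zeta_j^2-1),\qquad Z=\sum_jz_j\zeta_j,
\]
with independent standard Gaussian variables $\zeta_j$. The claim gives $\sup_j|\mu_j|\le C\Gamma_n\to0$. Also $2\sum\mu_j^2$ tends to the limiting variance $v$, and $\sum z_j^2=\expect Z^2$. Hence
\[
\expect e^{i\Lambda_n+iZ}=\prod_j\frac{e^{-i\mu_j}}{\sqrt{1-2i\mu_j}}\exp\Big(-\frac{z_j^2}{2(1-2i\mu_j)}\Big)\to e^{-(v+\expect Z^2)/2}.\qedhere
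\]
\end{proof}

\subsection{Convergence of the currents}
When $H$ is small, a Taylor expansion of $\int\theta(X^n)\cdot dX^n$ involves iterated integrals of high order. We avoid them by testing against plane waves, for which the integrand and the integrator are independent.

\begin{lemma}\label{lem:currents}
If $H>1/4$, then $\omega_n$ converges in $L^2(\Omega;\HH^{-3})$ to a current $\omega_X$ which does not depend on the scheme. If $H\le1/4$, then $(X^n,\omega_n)\to(X,\omega_\infty)$ in law in $\CC^\gamma\times\HH^{-3}$, with $\sigma$ as in Lemma~\ref{lem:variance}.
\end{lemma}

\begin{proof}
Let $\theta(x)=e^{ik\cdot x}v$, where $v$ is a unit vector. If $k\wedge v=0$, then $\theta$ is a gradient and $\omega_n(\theta)=0$. If $k\ne0$ and $v\perp k$, then $U=k\cdot X/|k|$ and $\wt U=v\cdot X$ are independent scalar loops, and
\begin{equation}\label{eq:plane}
\omega_n(\theta)=\Gamma_n\int_0^1F(U^n)\,d\wt U^n,\qquad F(u)=e^{i|k|u}.
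\end{equation}
Lemma~\ref{lem:basic}(a),(c) with $N=1$ gives
\begin{equation}\label{eq:moment}
\expect|\widehat\omega_n(k)|^2\le C(1+|k|^2),\qquad\text{hence}\qquad\sup_n\expect\|\omega_n\|^2_{\HH^{-11/4}}<\infty .
\end{equation}

Let $H>1/4$ and choose $s\in(1/2-H,H)$. By Lemma~\ref{lem:basic}(a),(b), the functions $\wt Q_nF(U^n)-F(U)$ tend to zero in $L^2(\Omega\times[0,1])$, and their seminorms $[\,\cdot\,]_s$ are bounded in $L^2(\Omega)$. By interpolation,
\[
\expect\EE\big(\wt Q_nF(U^n)-F(U)\big)\to0 .
\]
Conditioning on $U$ in~\eqref{eq:isometry}, we see that~\eqref{eq:plane} converges in $L^2(\Omega)$ to the Wiener integral $\int F(U)\,d\wt U$. The first assertion follows from~\eqref{eq:moment} and dominated convergence in $k$.

Let now $H\le1/4$. All the $\omega_n$ are supported in $\{|x|\le\|X\|_\infty\}$. By~\eqref{eq:moment} and Rellich's theorem, $(X^n,\omega_n)$ is tight. To identify the limit, fix $N$, put $\xi_j=j/N$, and define
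\[
G(\xi)=F(U^n_\xi)-F'(U_{\xi_j})U^n_\xi\qquad\text{for }\xi\in[\xi_j,\xi_{j+1}).
\]
For $\xi,\eta$ in this interval,
\[
|G(\xi)-G(\eta)|\le|k|^2\big(|U^n_\xi-U_{\xi_j}|+|U^n_\eta-U_{\xi_j}|\big)\,|U^n_\xi-U^n_\eta| .
\]
For $n\ge N$, Lemma~\ref{lem:basic}(c) thus applies with $L_I=C|k|^2N^{-H}$ and $M=C(1+|k|)$. Moreover
\[
\Gamma_n\int_{\xi_j}^{\xi_{j+1}}U^n\,d\wt U^n=\frac{k\wedge v}{|k|}\cdot(\mathcal A^n_{\xi_{j+1}}-\mathcal A^n_{\xi_j})+O(\Gamma_n)\quad\text{in }L^2(\Omega),
\]
and $F'(U)\,k\wedge v/|k|=\curl\theta(X)$. Since $\Gamma_n\to0$, we obtain
\begin{equation}\label{eq:riemann}
\limsup_{n\to\infty}\Big\|\omega_n(\theta)-\sum_{j<N}\curl\theta(X_{\xi_j})\cdot(\mathcal A^n_{\xi_{j+1}}-\mathcal A^n_{\xi_j})\Big\|_2\le C_\theta N^{-H}.
\end{equation}
Both terms vanish for gradients, so by linearity~\eqref{eq:riemann} holds for every finite sum $\theta$ of plane waves.

Let $n\to\infty$, using Lemma~\ref{lem:area}, and then $N\to\infty$. We find that $\omega_n(\theta)\to\omega_\infty(\theta)$ in law, jointly for finitely many such $\theta$ and with finitely many values of $X$. A compactly supported distribution is determined by its Fourier transform at rational points. Hence every limit point of $(X^n,\omega_n)$ has the law of $(X,\omega_\infty)$.
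\end{proof}

\section{Blow-up for non-geometric rough paths}\label{sec:blowup}

\subsection{Collapse of a vortex ring}
In this section $\Gamma=1$ and $1/3<\gamma\le1/2$. The circle of radius $R_0$ becomes a $\gamma$-rough loop with bracket $\eps$ if we set
\begin{equation}\label{eq:circle}
\begin{split}
X_\xi&=R_0(\cos2\pi\xi,\sin2\pi\xi,0),\\
\mathbb X^2_{\xi\eta}&=\int_\xi^\eta(X_\rho-X_\xi)\otimes dX_\rho-\frac\eps2(\eta-\xi)\id .
\end{split}
\end{equation}
For $\eps=0$ and a radial kernel, it translates at constant speed for all time.

\begin{theorem}\label{th:ring}
Let $A(x)v=\nabla\phi(x)\wedge v$ with $\phi(x)=f(|x|^2/2)$. Assume that $f$ is smooth, that $f''(0)\ne0$, and that $\phi$ and all its derivatives are bounded. For every $\eps\ne0$ there is $R_*>0$ such that, if $0<R_0<R_*$, the maximal solution in $\DX$ starting from~\eqref{eq:circle} has a finite life span $T_*$. The curve $Y(t)$ is a circle of radius $R(t)$ whose centre converges as $t\uparrow T_*$. For some positive constants, as $t\uparrow T_*$,
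\begin{gather*}
R(t)\sim c_1(T_*-t)^{1/3},\qquad\|Y'(t)\|_\infty\sim c_2(T_*-t)^{-2/3},\\
\|V^{Y(t)}\|_\infty\ge c_3(T_*-t)^{-4/3}.
\end{gather*}
\end{theorem}

\begin{proof}
In Sec.~\ref{sec:reduction} we reduce the problem to an autonomous system of seven ordinary differential equations. Lemma~\ref{lem:sink} shows that this system has a sink, and that the orbits attracted by it give the stated behaviour. Lemma~\ref{lem:escape} shows that the orbit issued from~\eqref{eq:circle} is attracted by the sink when $R_0$ is small.
\end{proof}

The theorem applies to~\eqref{eq:rosenhead}. In fact the condition $f''(0)\ne0$ holds for every radial kernel satisfying A2), because $15f''(0)=\Delta^2\phi(0)=\int|k|^4m\,dk$.

\subsection{The reduced system}\label{sec:reduction}
Let $(Y,Y')\in\DX$ be smooth in $\xi$. Since $\nabla^2\phi(r)=f'\id+f''\,r\otimes r$ and $Y'(Y')^T$ is symmetric, \eqref{eq:roughint} gives
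\[
V^Y(x)=\int_0^1\Big[f'\,r\wedge\partial_\xi Y+\frac\eps2f''\,r\wedge Y'(Y')^Tr\Big]d\xi,\qquad r=x-Y_\xi ,
\]
where $f'$ and $f''$ are evaluated at $|r|^2/2$. Let $Jx=e_3\wedge x$ and $\Rot_\alpha=e^{\alpha J}$. We look for a solution of the form
\[
Y(t)_\xi=R\,\Rot_{2\pi\xi+\vartheta}\,e_1+ze_3,\qquad Y'(t)_\xi=\Rot_{2\pi\xi+\vartheta}\,L\,\Rot_{-2\pi\xi},
\]
where $R,\vartheta,z$ and the matrix $L$ depend only on $t$ and start from $R_0,0,0,\id$. Put $S=LL^T$. Then $V^{Y}(x+ze_3)=u(x)$, where
\begin{equation}\label{eq:u}
\begin{split}
u(x)&=\frac1{2\pi}\int_0^{2\pi}\Rot_\alpha\,v(\Rot_{-\alpha}x-Re_1)\,d\alpha,\\
v(r)&=2\pi Rf'\,r\wedge e_2+\frac\eps2f''\,r\wedge Sr .
\end{split}
\end{equation}
Equations~\eqref{eq:main} and~\eqref{eq:Yprime} become
\[
(\dot R,R\dot\vartheta,\dot z)=u(Re_1),\qquad\dot L=EL,\qquad E=\nabla u(Re_1)-\frac{u_2(Re_1)}RJ .
\]
Rotational symmetry gives $\nabla u(x)Jx=Ju(x)$, so $Ee_2=(\dot R/R)e_2$. Therefore $Le_2=(R/R_0)e_2$, which means $\partial_\xi Y=Y'\partial_\xi X$. A solution of these equations with $R>0$ thus defines a solution in $\DX$, and by uniqueness it is the one in the theorem. It is enough to solve the closed system
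\[
\dot R=E_{22}R,\qquad\dot S=ES+SE^T .
\]

\begin{lemma}\label{lem:matrix}
Let $\delta=R^2$, $\lambda=-\eps f''(0)/2$ and $\kappa=\pi f''(0)/\lambda$. Then $E/(\lambda R)$ equals
\[
\begin{pmatrix}
(-\frac12+o)S_{23}&0&\delta(\kappa+o)+o\,S_{12}\\
o\,S_{13}&(-\frac12+o)S_{23}&\sum_{i=1}^2\beta_i\,(S_{33}-S_{ii})\\
\delta(-4\kappa+o)+o\,S_{12}&0&(1+o)S_{23}
\end{pmatrix},
\]
where $\beta_i=\frac12+o$, and each $o$ denotes a smooth function of $\delta$ alone which vanishes at $\delta=0$.
\end{lemma}

The proof is in Sec.~\ref{app:matrix}. Conjugating $S$ and $E$ by $\diag(1,-1,1)$ preserves this form and replaces $(\lambda,\kappa)$ by $(-\lambda,-\kappa)$. We may therefore assume $\lambda>0$. Introduce
\[
\zeta=\frac1{S_{33}},\qquad\Sigma=\zeta S=\begin{pmatrix}a&q&s\\q&b&p\\s&p&1\end{pmatrix},\qquad M=\frac{\zeta E}{\lambda R},\qquad\frac{dt}{d\tau}=\frac\zeta{\lambda R},
\]
and set $\nu=M_{23}=\beta_1(1-a)+\beta_2(1-b)$ and $\chi=M_{31}s+M_{33}$. With a prime denoting $d/d\tau$, the system reads
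\begin{equation}\label{eq:system}
\begin{aligned}
\delta'&=2M_{22}\delta,\qquad\zeta'=-2\chi\zeta,\\
a'&=2(M_{11}-\chi)a+2M_{13}s,\\
b'&=2(M_{22}-\chi)b+2M_{21}q+2\nu p,\\
p'&=(M_{22}+M_{33}-2\chi)p+\nu+M_{21}s+M_{31}q,\\
q'&=(M_{11}+M_{22}-2\chi)q+M_{13}p+M_{21}a+\nu s,\\
s'&=(M_{11}+M_{33}-2\chi)s+M_{13}+M_{31}a .
\end{aligned}
\end{equation}
After extending the functions $o$ to $\delta<0$, this is a smooth autonomous system on $\R^7$. The initial point is
\begin{equation}\label{eq:initial}
\delta=\delta_0=R_0^2,\qquad\zeta=a=b=1,\qquad p=q=s=0 .
\end{equation}

\begin{lemma}\label{lem:sink}
Let $p_*=1/\sqrt2$. The point $Z_*$ given by $\delta=\zeta=a=q=s=0$, $b=1/2$, $p=p_*$ is an exponentially stable equilibrium of~\eqref{eq:system}. Its basin of attraction contains the set $\{\delta=0,\ p>0,\ 0<\nu<3/4\}$. If the point~\eqref{eq:initial} lies in this basin, the conclusions of Theorem~\ref{th:ring} hold.
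\end{lemma}

\begin{proof}
On the invariant hyperplane $\delta=0$ we have $\nu=1-(a+b)/2$ and
\begin{gather*}
p'=\nu-\tfrac32p^2,\qquad\nu'=p(3-4\nu),\\
\zeta'=-2p\zeta,\qquad a'=-3pa,\qquad s'=-\tfrac32ps,\qquad q'=-3pq+\nu s .
\end{gather*}
So $Z_*$, where $\nu=3/4$, is an equilibrium. In the coordinates $(\delta,\zeta,a,\nu,p,s,q)$ the linearization of~\eqref{eq:system} at $Z_*$ is triangular, with diagonal $-p_*(1,2,3,4,3,\frac32,3)$. This proves stability.

Suppose that initially $\delta=0$, $p>0$ and $0<\nu<3/4$. Then $\nu$ increases and stays below $3/4$, while $p$ stays between $\min(p(0),\sqrt{2\nu(0)/3})$ and $\max(p(0),p_*)$. Hence $\nu\to3/4$, then $p\to p_*$, and $\zeta,a,s,q\to0$.

Finally, suppose the orbit of~\eqref{eq:initial} converges to $Z_*$. The convergence is exponential, and $\delta,\zeta$ stay positive. With various positive constants,
\[
\delta\sim Ce^{-p_*\tau},\qquad\zeta\sim Ce^{-2p_*\tau},\qquad dt/d\tau\sim Ce^{-3p_*\tau/2}.
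\]
Thus $t$ has a finite limit $T_*$, and
\[
R\sim c_1(T_*-t)^{1/3},\qquad S_{33}\sim C(T_*-t)^{-4/3}.
\]
In the Euclidean matrix norm $|Y'|^2=\operatorname{tr}S\sim\frac32S_{33}$, so the solution cannot be continued in $\DX$. By~\eqref{eq:u}, $dz/d\tau=O(R)$, so the centre converges. Also by~\eqref{eq:u},
\[
\zeta\,u(x)\to\frac\eps2f''(|x|^2/2)\;x\wedge\diag(\tfrac14,\tfrac14,1)x .
\]
This field is not identically zero, which gives the bound on the velocity.
\end{proof}

For $\delta_0=0$ the point~\eqref{eq:initial} is an equilibrium with one unstable direction. The next lemma shows that the circulation of the ring pushes the orbit along this direction towards $Z_*$. The push has size $\kappa^2\delta_0^2$, so its sign does not depend on that of $\kappa$.

\begin{lemma}\label{lem:escape}
For all sufficiently small $\delta_0>0$, the point~\eqref{eq:initial} lies in the basin of $Z_*$.
\end{lemma}

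\begin{proof}
Let $\mathcal U$ be the compact set where $0\le\delta\le1$ and each of $|\zeta-1|$, $|a-1|$, $|b-1|$, $|p|$, $|q|$, $|s|$ is at most $1/2$. Put $w=\delta+|q|+|s|$. On $\mathcal U$, Lemma~\ref{lem:matrix} and~\eqref{eq:system} give
\[
a'=-3pa+O(\delta|p|+w^2),\qquad b'=-3pb+2\nu p+O(\delta|p|+w^2),
\]
and the following bounds:
\begin{gather}
|p'-\nu|+|\nu'-3p|\le C(\delta+|p|+|\nu|)|p|+Cw^2,\label{eq:b1}\\
|a'|+|b'|+|\zeta'|\le C(|p|+w^2),\label{eq:b2}\\
|\delta'|\le C|p|\delta,\qquad|q'|+|s'|\le C\delta+C(|p|+|\nu|)(|q|+|s|).\label{eq:b3}
\end{gather}
As long as the orbit stays in $\mathcal U$ and $\int_0^\tau(|p|+|\nu|)\le1$, \eqref{eq:b3} and Gronwall's lemma give
\begin{equation}\label{eq:wbar}
\delta\le C_1\delta_0,\qquad w\le\bar w(\tau):=C_1\delta_0(1+\tau),
\end{equation}
with a fixed constant $C_1$.

\emph{Step 1: bounded times.} Fix $\tau_1$ and let $\delta_0\to0$. On $[0,\tau_1]$ the orbit stays within $O(\delta_0)$ of its initial point, by smooth dependence on the data. Since $p(0)=\nu(0)=0$, \eqref{eq:b1} gives $p,\nu=O(\delta_0^2)$. Then~\eqref{eq:b2} and~\eqref{eq:system} give
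\begin{gather*}
a,b,\zeta=1+O(\delta_0^2),\qquad\delta=\delta_0+O(\delta_0^3),\\
q=O(\delta_0^2),\qquad s=-3\kappa\delta_0\tau+O(\delta_0^2).
\end{gather*}
Insert these in~\eqref{eq:system}. Up to errors $O(\delta_0^3)$,
\begin{align*}
a'&=-3p+2(M_{13}-M_{31})s=-3p-30\kappa^2\delta_0^2\tau,\\
b'&=-3p-2M_{31}s=-3p-24\kappa^2\delta_0^2\tau,
\end{align*}
so that $p'=\nu$ and $\nu'=3p+27\kappa^2\delta_0^2\tau$ with the same accuracy. Consequently
\begin{equation}\label{eq:push}
\begin{split}
p&=9\kappa^2\delta_0^2\big(3^{-1/2}\sinh(\sqrt3\tau)-\tau\big)+O(\delta_0^3),\\
\nu&=9\kappa^2\delta_0^2\big(\cosh(\sqrt3\tau)-1\big)+O(\delta_0^3).
\end{split}
\end{equation}

\emph{Step 2: an invariant cone.} Fix $\eta\in(0,1/10)$, small in terms of the constants in~\eqref{eq:b1} and~\eqref{eq:b2}. Since $\kappa\ne0$, by~\eqref{eq:push} we can choose $\tau_1\ge3$ so that, for all small $\delta_0$, the inequalities
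\begin{equation}\label{eq:cone}
p<\nu<3p,\qquad\bar w^2<\eta p,\qquad p<\eta
\end{equation}
hold at $\tau_1$. Let $\tau_2$ be the first later time at which one of them fails, or the orbit reaches $\partial\mathcal U$, or $\int_0^\tau(|p|+|\nu|)$ reaches $1$. On $[\tau_1,\tau_2)$ we have $w<\eta$, and~\eqref{eq:b1} gives
\[
|p'-\nu|+|\nu'-3p|\le C\eta p\le p/2 .
\]
In particular $p'\ge p/2$. Hence $\tau_2<\infty$ and $\int_{\tau_1}^{\tau_2}p\le2\eta$.

We check which condition can fail at $\tau_2$. We have $(\nu-p)'>0$ where $\nu=p$, and $(3p-\nu)'>0$ where $\nu=3p$. The ratio $p/\bar w^2$ does not decrease, since $1/2\ge2/(1+\tau)$. The integral of $|p|+|\nu|$ is at most $8\eta+O(\delta_0^2)<1$. By~\eqref{eq:b2}, $a,b,\zeta=1+O(\eta)$; together with~\eqref{eq:wbar} and $\delta>0$, this keeps the orbit in the interior of $\mathcal U$. The only remaining possibility is $p(\tau_2)=\eta$.

As $\delta_0\to0$, the points reached at time $\tau_2$ accumulate only on the compact set
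\[
\mathcal U\cap\{\delta=0,\ p=\eta,\ \eta\le\nu\le3\eta\}.
\]
By Lemma~\ref{lem:sink} this set lies in the basin of $Z_*$, which is open. The lemma follows.
\end{proof}

\subsection{Brownian loops}
The argument above uses rotational symmetry and does not apply to a Brownian loop. For the general kernels of~\cite[Theorem 3]{BGR}, however, even almost sure global existence fails. Let $\varphi$ be the standard Gaussian density on $\R$, and let $g$ be an even function with $g''=2\varphi*\varphi$. Then $|g'|\le1$. The kernel $A(x)=g(x_1)\,e_1\otimes e_1$ satisfies A1), although it is not of Biot--Savart type.

\begin{proposition}\label{prop:ito}
For this kernel, the solution starting from any rough loop with bracket $1$ has life span at most $2\osc X^1+8$, where $X^1$ is the first component of $X$. In particular, almost every Brownian loop with its It\^o area blows up in finite time.
\end{proposition}

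\begin{proof}
The velocity has the form $(V_1(x_1),0,0)$, so $Y'=\diag(L,1,1)$ by~\eqref{eq:Yprime}. For smooth $\Psi$, Taylor's formula and~\eqref{eq:roughint} give
\[
0=\Psi(Y^1_1)-\Psi(Y^1_0)=\int_0^1\Psi'(Y^1)\,dY^1+\frac12\int_0^1\Psi''(Y^1)L^2\,d\xi .
\]
Hence $V_1=\frac12g'*\rho$, where $\rho$ is the image of the measure $L^2d\xi$ under $Y^1$. Set
\[
D(t)=\osc X^1+4+\int_0^t\!\!\int_0^1L^2\,d\xi\,ds .
\]
Then $\dot D$ is the mass of $\rho$ and $|V_1|\le\dot D/2$. So the $2$-neighbourhood of the range of $Y^1(t)$ is an interval of length at most $D(t)$. Since $\int_{-2}^2\varphi>\sqrt3/2$, the Cauchy--Schwarz inequality on this interval yields
\[
\ddot D=2\int\partial_1V_1\,d\rho=2\|\varphi*\rho\|_{L^2}^2\ge\frac32\,\frac{\dot D^2}D .
\]
As in the classical concavity method, this says that the positive function $D^{-1/2}$ is concave. Since $\dot D(0)=1$, its tangent at $t=0$ vanishes at time $2D(0)$, which bounds the life span.
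\end{proof}

\appendix
\section{Proofs of some lemmas}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}
(a) The periodic extension of $U$ satisfies $\|U_\xi-U_\eta\|_2\le2|\xi-\eta|^H$. For either scheme it follows that $\|U^n_\xi-U_\xi\|_2\le Cn^{-H}$ and $\|\partial_\xi U^n_\xi\|_2\le Cn^{1-H}$. These bounds imply (a), the variables being Gaussian.

(b) By periodicity the identity holds with
\[
\wt Q_nG=1_{[0,1]}\sum_{|j|\le1}(Q_nG)(\cdot+j).
\]
This is cell averaging or convolution on the circle, so the assertions about $L^2$ are clear. Multiplication by the indicator of an interval is bounded for $[\,\cdot\,]_s$ when $0<s<1/2$; this is a consequence of the fractional Hardy inequality, see~\cite{Str}. It remains to bound $Q_n$. Convolution with a probability density is a contraction. For cell averages $G_I,G_J$ over distinct cells,
\begin{gather*}
|G_I-G_J|^2\le n^2\iint_{I\times J}|G(\xi)-G(\eta)|^2,\\
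n^2\iint_{I\times J}|\xi-\eta|^{-1-2s}\le C\inf_{I\times J}|\xi-\eta|^{-1-2s}.
\end{gather*}
The second bound holds also for adjacent cells, because $s<1/2$. Summing over $I\ne J$ gives $[Q_nG]_s\le C[G]_s$. The last assertion of (b) follows from~\eqref{eq:isometry}.

(c) Condition on $G$ and use (b). In $\expect\EE(G)$, the pairs with both points in $I$ contribute at most
\[
CL_I^2|I|\int_0^1\varpi_n(r)^2r^{2H-2}dr\le CL_I^2|I|\Big(n^{1-4H}+\int_{1/n}^1r^{4H-2}dr\Big),
\]
which is at most $CL_I^2|I|\Gamma_n^{-2}$. The pairs with exactly one point in $I$ contribute at most $CM^2|I|^{2H}\le CM^2$. \qed

\subsection{Proof of Lemma~\ref{lem:variance}}\label{app:variance}
By Lemma~\ref{lem:basic}(c) the upper limit is at most $C(\beta-\alpha)$. By the triangle inequality in $L^2(\Omega)$, it thus suffices to treat $0<\alpha<\beta<1$.

For large $n$ we have $U^n=P_nB-B_1P_nh$ on $[\alpha,\beta]$, and $P_nh$ is increasing there with values in $[0,1]$. By integration by parts, replacing $U^n,\wt U^n$ by $P_nB,P_n\wt B$ changes the integral by at most $C\|B\|_\infty\|\wt B\|_\infty$, with suprema over $[0,1]$. This is negligible since $\Gamma_n\to0$. By~\eqref{eq:isometry} the new integral has second moment
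\[
\expect\EE(G_n)=H(1-2H)\int_0^\infty D_n(r)\,r^{2H-2}dr,
\]
where $G_n=Q_n(1_{[\alpha,\beta]}P_nB)$ and $D_n(r)=\int_\R\expect|G_n(\xi+r)-G_n(\xi)|^2d\xi\le C$.

Take $B$ two-sided and put
\[
\bar B=Q_1P_1B,\qquad d(r)=\int_0^1\expect|\bar B_{x+r}-\bar B_x|^2dx .
\]
Then $d(r)=O(r)$ as $r\to0$. Since $\|\bar B_x-B_x\|_2$ is bounded, $d(r)=r^{2H}+O(r^H)$ as $r\to\infty$. We claim that, uniformly in $n$,
\[
D_n(r)=(\beta-\alpha)\,n^{-2H}d(nr)+O(r),\qquad0<r\le1 .
\]
The function $G_n$ vanishes outside $[\alpha-\frac1n,\beta+\frac1n]$ and equals $Q_nP_nB$ on $I_n=[\alpha+\frac1n,\beta-\frac1n]$. By scaling and stationarity of the increments, each cell $I$ with $I\cup(I+r)\subset I_n$ contributes exactly $n^{-1-2H}d(nr)$ to $D_n(r)$. There are $n(\beta-\alpha)+O(1+nr)$ such cells, and $O(1+nr)$ other cells contribute. Each contribution is $O(\min(r,1/n))$, as is $n^{-1-2H}d(nr)$. Indeed $|G_n|\le\|B\|_\infty$, and $G_n$ is either constant on cells or Lipschitz with constant $Cn\|B\|_\infty$. The claim follows.

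Therefore
\[
\expect\EE(G_n)=H(1-2H)(\beta-\alpha)\,n^{1-4H}\int_0^nd(r)\,r^{2H-2}dr+O(1).
\]
For $H<1/4$ this proves the lemma, with
\[
\sigma^2=H(1-2H)\int_0^\infty d(r)\,r^{2H-2}dr\in(0,\infty).
\]
For $H=1/4$ the integral up to $n$ is $\log n+O(1)$, and $H(1-2H)=1/8$. \qed

\subsection{Proof of Lemma~\ref{lem:matrix}}\label{app:matrix}
Write $u=u^0+u^S$ and $E=E^0+E^S$ according to the two terms of $v$ in~\eqref{eq:u}. The first does not depend on $S$. The second is linear in $S$ and vanishes for $S=\id$. At $x=Re_1$ the argument of $v$ is $r=R(\Rot_{-\alpha}e_1-e_1)$, with $|r|^2/2=\delta(1-\cos\alpha)$. Hence the coefficients of $E/R$ are smooth functions of $\delta$. We already know that $E_{12}=E_{32}=0$.

Let $\Pi_2=\diag(1,-1,1)$ and $\Pi_3=\diag(1,1,-1)$. Each of these reflections fixes $e_1$, conjugates $\Rot_\alpha$ to $\Rot_{\pm\alpha}$, and satisfies $\Pi x\wedge\Pi y=-\Pi(x\wedge y)$. Therefore
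\[
E^{\Pi_jS\Pi_j}=-\Pi_jE^S\Pi_j,\qquad E^0=\Pi_2E^0\Pi_2=-\Pi_3E^0\Pi_3 .
\]
So $S_{23}$ contributes only to the diagonal of $E$, and the diagonal of $S$ only to $E_{23}$. Likewise $S_{13}$ contributes only to $E_{21}$, while $S_{12}$ and $E^0$ contribute only to $E_{13}$ and $E_{31}$. Together with $E^{\id}=0$, this gives the stated pattern.

It remains to find the leading coefficients. Let $|x|\le2R$, $x_\perp=x-x_3e_3$, $y=R\Rot_\alpha e_1$ and $S_\alpha=\Rot_\alpha S\Rot_{-\alpha}$, and denote by $\langle\cdot\rangle$ the average over $\alpha$. With $N=S_{33}-\frac12(S_{11}+S_{22})$,
\begin{gather*}
\langle x\wedge S_\alpha x\rangle=-Nx_3Jx,\qquad\langle x\wedge S_\alpha y\rangle=-RS_{13}Jx,\\
\langle y\wedge S_\alpha x\rangle=RS_{23}(x_3e_3-\tfrac12x_\perp)-\tfrac12RS_{13}Jx,\qquad
\langle y\wedge S_\alpha y\rangle=R^2S_{12}e_3 .
\end{gather*}
Replacing $f''$ by $f''(0)$ turns $u^S$ into
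\[
\lambda\big[Nx_3Jx+RS_{23}(x_3e_3-\tfrac12x_\perp)-\tfrac32RS_{13}Jx-R^2S_{12}e_3\big].
\]
The last two terms are rigid motions and do not contribute to $E$. Thus
\[
E^S=\lambda R\big[N\,e_2\otimes e_3+S_{23}\diag(-\tfrac12,-\tfrac12,1)\big]+O(R^3|S|).
\]
Finally $u^0=\curl\psi$, where $\psi(x)=2\pi R\langle\phi(x-y)\Rot_\alpha e_2\rangle$. Replacing $\phi$ by its Taylor polynomial of degree four turns $\psi$ into
\[
-\pi R^2\big[f'(0)+\tfrac12f''(0)(|x|^2+R^2)\big]Jx .
\]
The curl of this field is $\pi R^2f''(0)(x_3x-2|x|^2e_3)$ plus a constant multiple of $e_3$. Hence
\[
E^0=\pi f''(0)R^3(e_1\otimes e_3-4\,e_3\otimes e_1)+O(R^5),
\]
which completes the proof. \qed

\end{document}
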